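\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\shalf}{\tfrac12}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\prf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill\rule{5pt}{5pt}\medskip}
\newtheorem{thm}{Theorem}
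\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large\bf All quantum deformations of the superalgebra $gl(1|1)$,

\vspace{4mm}

and the $R$-matrix method for $gl(m|n)$}

\vspace{6mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the formal Hopf superalgebra deformations of $gl(1|1)$ and $GL(1|1)$, with even and odd parameters and without assuming an $R$-matrix. Those of the superalgebra are the specializations of one explicit family, with five even and four odd parameters subject to ten equations. They come from a $4\times4$ $R$-matrix exactly when a distinguished parameter vanishes. For even parameters this adds three families to those of Frappat, Hussin and Rideau. For $mn\ge2$ we prove that every deformation of $gl(m|n)$ comes from an $R$-matrix of Hecke type, whereas $GL(m|n)$ admits exactly one further parameter.
\end{abstract}

\def\abstractname{R\'esum\'e}
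\begin{abstract}
Nous classifions les d\'eformations formelles de $gl(1|1)$ et de $GL(1|1)$, \`a param\`etres pairs et impairs, sans supposer l'existence d'une matrice $R$. Celles de la superalg\`ebre s'obtiennent en sp\'ecialisant une famille explicite \`a cinq param\`etres pairs et quatre impairs, li\'es par dix \'equations. Elles proviennent d'une matrice $R$ de taille $4\times4$ si et seulement si un param\`etre distingu\'e s'annule. Pour $mn\ge2$, toute d\'eformation de $gl(m|n)$ provient d'une matrice $R$ de type Hecke, tandis que $GL(m|n)$ admet exactement un param\`etre de plus.
\end{abstract}

\section{Introduction}

Quantum supergroups are usually built from solutions of the Yang--Baxter equation (YBE) by the construction of \cite{FRT}. Frappat, Hussin and Rideau \cite{FHR} applied it to $GL(1|1)$. From Hietarinta's list \cite{Hie} they extracted three families, $R_{2,2}$, $R_{1,2}$ and $R_{1,1}$, and computed the corresponding deformations of the supergroup and of its superalgebra. Their classification assumes that the deformation is given by a $4\times4$ $R$-matrix and that its parameters are even. We remove both assumptions, and we determine for every $gl(m|n)$ which deformations the $R$-matrix method misses.

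Several parts of the problem have been studied before. Examples with odd parameters were obtained by contraction in \cite{DP,Cel}. Hecke symmetries of birank $(1,1)$ over a field are classified in \cite{Hai}. Eghbali and Rezaei-Aghdam \cite{ER} classified the Lie superbialgebra structures on $gl(1|1)$, with fixed bracket and even parameters, and quantized the coboundary ones. For $sl(m|n)$, the rigidity of the enveloping algebra as an associative algebra is the subject of \cite{SchZ,SuZ}. Here the product and the coproduct are both free to vary, to all orders.

Let us fix the definitions. Tensor products obey the sign rule. This is the braided framework of \cite{FHR}, the one in which $gl(1|1)$ is recovered as a limit. We take $m,n\ge1$ and put $V=\CC^{m|n}$, $\cG=gl(m|n)$, $G=GL(m|n)$. The algebra $Fun(G)$ is generated by the entries of the block matrix $T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and by $(\det a\det d)^{-1}$. We write $P$ for the graded flip of $V\ot V$, $E\in\cG$ for the identity matrix, and $X\wedge Y=X\ot Y-(-1)^{|X||Y|}Y\ot X$.

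The parameters lie in the maximal ideal $\fm$ of a finite dimensional local supercommutative $\CC$-algebra $\KK$. A \emph{deformation} of a Hopf superalgebra is a Hopf superalgebra, free over $\KK$, whose reduction modulo $\fm$ is identified with the given one. Equivalences and conjugations are required to reduce to the identity. Deformations of $\cG$ and $G$ mean deformations of $U(\cG)$ and $Fun(G)$. We also allow complete Noetherian local rings such as $\CC[[h]]$, a deformation being then a compatible system over the quotients $\KK/\fm^\ell$. Our proofs proceed by \emph{steps} from $\KK/J$ to $\KK$, where $\fm J=0$. Each step extends the data already obtained, so the results pass to complete rings.

We use the following standard facts. A map of free modules which is injective or bijective modulo $\fm$ is so, and a bialgebra deforming a Hopf superalgebra has an antipode. The obstruction to lifting a module or comodule $M$ through a step lies in $J\ot\Ext^2(M,M)$, and two lifts differ, up to conjugation, by an element of $J\ot\Ext^1(M,M)$. Two lifts of a deformation differ by a first order deformation with coefficients in $J$.

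Put $V_\KK=\KK\ot V$. An even involution $\sigma$ of $V_\KK\ot V_\KK$ reducing to $P$ will be called \emph{admissible} if $\sigma_1=\sigma\ot1$ and $\sigma_2=1\ot\sigma$ satisfy
\begin{equation}
\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2=\kappa\,(\sigma_2-\sigma_1)\label{mybe}
\end{equation}
for some even $\kappa\in\fm$. This is the modified YBE of Gerstenhaber, Giaquinto and Schack (see \cite{GG}). It says that $\check R=\sigma+\sqrt\kappa$ is a solution of Hecke type of the braid equation, and it avoids extracting the square root. An admissible $\sigma$ defines deformations $\cA_\sigma$ of $G$ and $\cU_\sigma$ of $\cG$. We shall prove that the complete list of deformations is
\[
\begin{array}{c|c|c}
&\mbox{superalgebra}&\mbox{supergroup}\\ \hline
m=n=1&\cU_{t,r}\ \ (\mbox{Theorems \ref{thmfam}, \ref{thmall}})&\cA_\sigma\ \ (\mbox{Theorem \ref{thmG11}})\\
mn\ge2&\cU_\sigma\ \ (\mbox{Theorem \ref{thmalg}})&\cA_{\sigma,\tau}\ \ (\mbox{Theorem \ref{thmgrp}})
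\end{array}
\]
where $t$ and $\tau$ are even parameters which vanish exactly for the deformations given by an $R$-matrix on $V\ot V$. For $m=n=1$ all the equations are solved in closed form or reduced to explicit relations between the parameters.

\section{Deformations of the superalgebra $gl(m|n)$}

For $m=n=1$, let $A,B,C,D$ be the matrix units, so that $E=A+D$, and put $N=\shalf(A-D)$. The superalgebra $gl(1|1)$ is the member $t=0$ of the family $\cG_t$ with nonzero brackets
\begin{equation}
[N,B]=\lambda B,\quad[N,C]=\mu C,\quad[N,E]=2tE,\quad\{B,C\}=E,\label{gt}
\end{equation}
where $\lambda=t+1$ and $\mu=t-1$. These superalgebras appear in Backhouse's list \cite{Bac}.

\begin{lem}\label{lemcoh}
(i) $H^i(\cG,\Lambda^2\cG)=0$ for all $i\ge0$.\\
(ii) If $mn\ge2$, then $H^2(\cG,\cG)=0$, and $H^1(\cG,\cG)$ is spanned by $X\mapsto\str(X)E$.\\
(iii) If $m=n=1$, then $H^2(\cG,\cG)$ has dimension one and is spanned by the class of (\ref{gt}).
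\end{lem}
\prf
The module $\Lambda^2\cG$ consists of the operators on $V\ot V$ which anticommute with $P$, so it is $\Hom(S^2V,\Lambda^2V)\oplus\Hom(\Lambda^2V,S^2V)$. The quadratic Casimir acts on $V\ot V$ as $2(m-n)+2P$ and thus separates $S^2V$ from $\Lambda^2V$. This gives (i).

Write $\cG=\cG_-\oplus\cG_0\oplus\cG_+$ and $\cG_0=\fs\oplus\fz$, where $\fs=sl(m)\oplus sl(n)$ and $\fz$ is spanned by the identity matrices $1_m,1_n$ of the diagonal blocks. By Whitehead's lemmas, a class of degree one or two has a representative $\phi$ which vanishes when an argument lies in $\fs$. Since $\cG_0$ acts semisimply on cochains and trivially on cohomology, we may take $\phi$ invariant under $\cG_0$.

In degree two this means that $\phi(\fz,\fz)\subset\fz$, that $\phi(Y,\cdot)$ is a scalar $\ell_\pm(Y)$ on $\cG_\pm$ for $Y\in\fz$, that $\phi(\cG_\pm,\cG_\pm)=0$, and that
\[
\phi(B,C)=k_1BC+k_2CB+\tr(BC)(k_31_m+k_41_n)\qquad(B\in\cG_+,\ C\in\cG_-).
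\]
The cocycle identity on $(Y,B,C)$ reads
\begin{equation}
\phi(Y,\{B,C\})=(\ell_++\ell_-)(Y)\,\{B,C\}.\label{coc}
\end{equation}
Its left side lies in $\fz$. If $mn\ge2$, some $\{B,C\}$ has a nonzero component in $\fs$, so $\ell_++\ell_-=0$. If $m=n=1$, the choice $Y=E$ gives $(\ell_++\ell_-)(E)=0$, and we reach $\ell_++\ell_-=0$ by subtracting a multiple of the cocycle of (\ref{gt}). That cocycle is nontrivial, because a coboundary evaluated on $(N,E)$ has no component in $\cG_0$.

In both cases (\ref{coc}) now gives $\phi(\fz,\fz)=0$, since $\dim\fz=2$. The coboundary of $Y\mapsto\ell_+(Y)1_m$ removes $\ell_\pm$. The identity on $(B,B,C)$ then becomes
\[
(k_1-k_2)BCB+(k_3-k_4)\tr(BC)B=0.
\]
For $m,n\ge2$ it forces $k_1=k_2$ and $k_3=k_4$. If $m$ or $n$ equals one, we can arrange $k_1=k_2$ by changing $k_3$ or $k_4$, and again $k_3=k_4$. Hence $\phi$ is a combination of the coboundaries of the projection on $\cG_+$ and of $X\mapsto\tr(1_mX)E$.

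In degree one, $\phi$ preserves $\fz$ and is a scalar on each of $\cG_\pm$. For $mn\ge2$ the two scalars are opposite, by the argument used for (\ref{coc}). After subtracting an inner derivation, $\phi$ vanishes on $\cG_\pm$, hence on $sl(m|n)$, and takes central values.
\fin

Next we make precise the duality between supergroup and superalgebra. For a deformation $\cA$ of $G$, let $\cA^\circ$ be the set of $\KK$-linear forms on $\cA$ which vanish on a power of the kernel $I$ of the counit. We write $\cU^*=\Hom_\KK(\cU,\KK)$. If $\fm^\ell=0$ and $x\in\cA$ is even, then
\begin{equation}
x^kf=\sum_{j<\ell}\binom kj\big((\operatorname{ad}x)^jf\big)\,x^{k-j},\label{ore}
\end{equation}
because $\operatorname{ad}x$ takes its values in $\fm\cA$.

\begin{lem}\label{lemdual}
$\cU=\cA^\circ$ is a deformation of $\cG$. Its formation commutes with passing to quotients of $\KK$, and $\cA$ embeds in $\cU^*$.
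\end{lem}
\prf
Let $x_i\in I$ be even lifts of the even entries of $T-1$. By (\ref{ore}), the left ideals $L_k=\sum_i\cA x_i^k$ define the $I$-adic topology. Let $M'\subset M$ be finite $\KK$-modules with $M/M'$ of dimension one. Suppose that $y=\sum y_ix_i^k$ lies in $M'\ot\cA$, where $y_i\in M\ot\cA$. The $x_i^k$ reduce to a regular sequence of $Fun(G)$, so $y_i=\sum_jy_{ij}x_j^k+y_i'$ with $y_{ij}=-y_{ji}$ and $y'_i\in M'\ot\cA$. Then
\[
y=\sum_{i<j}y_{ij}[x_j^k,x_i^k]+\sum_iy'_ix_i^k\in(M'\ot\cA)L_{k-\ell},
\]
by (\ref{ore}) and $\fm M\subset M'$. Thus every continuous $\CC$-linear form on $M'\ot\cA$ extends to one on $M\ot\cA$.

Dually, the functor sending a finite module $M$ to the continuous $\KK$-linear maps $\cA\to M$ is exact. It is therefore $M\mapsto M\ot\cA^\circ$, and $\cA^\circ$ is flat, hence free, with reduction $Fun(G)^\circ=U(\cG)$. The same argument applies to $\cA\ot\cA$ and gives $(\cA\ot\cA)^\circ=\cA^\circ\ot\cA^\circ$, so the Hopf structure dualizes. Finally $\cA\to\cU^*$ is injective modulo $\fm$.
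\fin

Let $\sigma$ be any even involution reducing to $P$. The operator $Z=\sigma_1\sigma_2+\sigma_2\sigma_1$ commutes with $\sigma_1$ and $\sigma_2$. Its reduction equals $2$ on $S^3V\oplus\Lambda^3V$ and $-1$ on a complement. Let $V_\KK^{\ot3}=M'\oplus M$ be the corresponding decomposition into generalized eigenspaces, and let $L$ be the part of $M$ on which $\sigma_1=-1$. One has $M=L\oplus\sigma_2L$, since this holds modulo $\fm$.

\begin{lem}\label{lemcrit}
$\sigma$ is admissible if and only if $\sigma_1=\sigma_2$ on $M'$ and $Z$ is a scalar on $L$.
\end{lem}
\prf
Equation (\ref{mybe}) is $(Z+1+\kappa)(\sigma_1-\sigma_2)=0$. The first factor is invertible on $M'$. The second is invertible on $M$, since its square is $2-Z$.
\fin

For admissible $\sigma$, let $\cA_\sigma$ be the algebra defined by
\begin{equation}
\sigma\,T_1T_2=T_1T_2\,\sigma\label{frt}
\end{equation}
and by inverting an even lift of $\det a\det d$, with the matrix coproduct. The first part of the next lemma is the familiar flatness of Hecke type algebras \cite{Gur}. In the second part, the idea of reading the Hecke relation in the third tensor power is that of Kazhdan and Wenzl \cite{KW}.

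\begin{lem}\label{lemfrt}
(i) $\cA_\sigma$ is a deformation of $G$, and so $\cU_\sigma=\cA_\sigma^\circ$ is a deformation of $\cG$ acting on $V_\KK$.\\
(ii) Let $\cU$ be a deformation of $\cG$ and $V_\KK$ a $\cU$-module deforming $V$. Exactly one even involution $\sigma$ reducing to $P$ commutes with $\cU$. It is admissible, and the matrix coefficients of $V_\KK$ give an equivalence $\cU\simeq\cU_\sigma$.
\end{lem}
\prf
(i) The ring $\KK[\sqrt\kappa]$ is free over $\KK$, so to prove freeness we may assume that $\sqrt\kappa\in\KK$. Then $\check R$ defines an action of the Hecke algebra on $V_\KK^{\ot k}$. This algebra deforms the semisimple algebra $\CC S_k$, so both it and its action are isomorphic to the constant ones. The degree $k$ part of the algebra (\ref{frt}) is the space of coinvariants of the bimodule $\operatorname{End}(V_\KK^{\ot k})^*$, and is therefore free. By (\ref{ore}), the powers of an even element satisfy the Ore condition. Localization is exact and preserves freeness. The coproduct extends because an element invertible modulo $\fm$ is invertible.

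(ii) Suppose $\sigma$ is known modulo $J$, and lift it to an involution. Its commutator with the action of $\cU$ is a one-cocycle with values in $J\ot\Lambda^2\cG$. By Lemma \ref{lemcoh}(i), a unique correction of $\sigma$ removes it.

The generalized eigenspaces of $\sigma_1+\sigma_2$ split $M'$ into $\cU$-modules $M_+$ and $M_-$ deforming $S^3V$ and $\Lambda^3V$. These two modules and the reduction of $L$ are simple, pairwise non-isomorphic even up to parity, and have only scalar endomorphisms \cite{BR}. By induction on the steps, there is no nonzero intertwiner between $M_+$ and $M_-$, and every endomorphism of $L$ is scalar. Thus $\sigma_1=\sigma_2=\pm1$ on $M_\pm$, and Lemma \ref{lemcrit} applies.

The matrix coefficients satisfy (\ref{frt}) in $\cU^*$ and give a Hopf pairing of $\cU$ with $\cA_\sigma$. Each element of $\cU$ is killed by some iterate of the reduced coproduct, since this is true modulo the nilpotent ideal $\fm$. We therefore obtain a Hopf map $\cU\to\cA_\sigma^\circ$ reducing to the identity.
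\fin

\begin{thm}\label{thmalg}
If $mn\ge2$, every deformation of $gl(m|n)$ is equivalent to $\cU_\sigma$ for an admissible $\sigma$.
\end{thm}
\prf
One has $\Ext^2_\cG(V,V)=H^2(\cG,\cG)=0$. Hence $V$ lifts through every step, and Lemma \ref{lemfrt}(ii) applies.
\fin

\section{Deformations of the supergroup $GL(m|n)$}

The algebra $\cA_\sigma=\bigoplus_{j\in\ZZ}\cA_\sigma^j$ is graded by the degree in $T$. Choose an even lift $\omega\in\cA_\sigma^m$ of $\det a$ with counit $1$. For even $\tau\in\fm$, the power $\omega^\tau=\exp(\tau\log\omega)$ is defined in $\cU_\sigma^*$. We put
\begin{equation}
\cA_{\sigma,\tau}=\bigoplus_{j\in\ZZ}\cA_\sigma^j\,\omega^{j\tau}\subset\cU_\sigma^*.\label{atau}
\end{equation}

\begin{lem}\label{lemtau}
$\cA_{\sigma,\tau}$ is a deformation of $G$ with dual $\cU_\sigma$. It does not depend on the choice of $\omega$.
\end{lem}
\prf
Let $\omega_1,\omega_2$ be even invertible elements of $\cA_\sigma$, or of $\cA_\sigma\ot\cA_\sigma$, whose reductions differ by a nilpotent. The operator $f\mapsto\omega_1f\omega_2^{-1}$ is unipotent modulo $\fm$, hence unipotent. So $\omega_1^kf\omega_2^{-k}$ is a polynomial in the integer $k$, with coefficients in the same algebra.

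The value of $\omega^k$ on an element of $\cU_\sigma$ is also polynomial in $k$, and at $k=\tau$ it is the value of $\omega^\tau$. We apply this to the pairs $(\omega,\omega)$, $(\Delta\omega,\omega\ot\omega)$ and $(\omega',\omega)$, where $\omega'$ is another choice. For every even $\tau\in\fm$ we get
\[
\omega^\tau\cA_\sigma^j\omega^{-\tau}\subset\cA^j_\sigma,\qquad
\Delta(\omega^\tau)\in\cA_\sigma^0\omega^\tau\ot\cA_\sigma^0\omega^\tau,\qquad
\omega'^\tau\in\cA^0_\sigma\omega^\tau.
\]
Thus (\ref{atau}) is a bialgebra independent of $\omega$. The map $\cA_\sigma\to\cU_\sigma^*$ given in degree $j$ by $f\mapsto f\omega^{j\tau}$ reduces to the inclusion of $Fun(G)$, so it is injective and its image is free. The natural map $\cU_\sigma\to\cA_{\sigma,\tau}^\circ$ reduces to the identity.
\fin

For $\sigma=P$ the algebra (\ref{atau}) is supercommutative. A family of non-isomorphic supergroups sharing the Lie superalgebra $sl(2|1)$ is described in \cite{Zub}, and $\tau$ is a parameter of the same kind.

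\begin{thm}\label{thmgrp}
If $mn\ge2$, every deformation of $GL(m|n)$ is equivalent to $\cA_{\sigma,\tau}$ for a unique even $\tau\in\fm$ and an admissible $\sigma$, unique up to conjugation by an operator $g\ot g$. The comodule $V$ deforms if and only if $\tau=0$.
\end{thm}
\prf
Let $\cA$ be a deformation and $\cU=\cA^\circ$. By Lemmas \ref{lemfrt} and \ref{lemtau}, a $\cU$-module $V_\KK$ deforming $V$ and a parameter $\tau$ define a subalgebra $\cA(V_\KK,\tau)\simeq\cA_{\sigma,\tau}$ of $\cU^*$. Equivalences pass to the duals. So we must show that $\cA=\cA(V_\KK,\tau)$ for exactly one pair, up to conjugation of $V_\KK$.

We first compare two deformations $\cA',\cA''\subset\cU^*$ which agree modulo $J$. Lift $f\in Fun(G)$ to $f'\in\cA'$ and $f''\in\cA''$, congruent modulo $J$. The class of $f'-f''$ defines a map
\[
\phi:Fun(G)\to J\ot\big(U(\cG)^*/Fun(G)\big),
\]
which vanishes if and only if $\cA'=\cA''$. Both are subalgebras and $\cU$-subbimodules, so $\phi$ is a derivation commuting with the left and the right invariant vector fields.

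Write $\phi=\sum q_iX_i$ in a basis of left invariant fields. Commutation with the right invariant fields says that each $q_i$ is represented by a formal function whose differential is regular on $G$. The de Rham cohomology of $G$ is that of $GL(m)\times GL(n)$, as one sees with the Euler field of the odd coordinates. Hence $q_i$ is a combination of $\log\det a$ and $\log\det d$, which are independent modulo $Fun(G)$. These classes are also killed by the left invariant fields, so commutation with those leaves only the central field $E$. As $\log\operatorname{Ber}T\equiv\log\det a-\log\det d$, we obtain
\begin{equation}
\phi=(j_1\log\det a+j_2\log\operatorname{Ber}T)\,E\label{phi}
\end{equation}
with unique even $j_1,j_2\in J$.

Now suppose the pair has been found modulo $J$. It lifts to $\KK$, since $H^2(\cG,\cG)=0$. By Lemma \ref{lemcoh}(ii), the other lifts are obtained, up to conjugation, by replacing $\tau$ by $\tau+j_1$ and $T$ by $(1+j_2\log\operatorname{Ber}T)\,T$. This changes $\cA(V_\KK,\tau)$ precisely by (\ref{phi}). So exactly one choice of $(j_1,j_2)$ gives $\cA$.

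Finally, if $V_\KK$ is a comodule over $\cA$, its matrix coefficients lie in $\cA$. Then $\cA(V_\KK,0)\subset\cA$, and the two are equal because their reductions are.
\fin

\section{The case $GL(1|1)$}

Let $x,\xi$ be the even and the odd basis vector of $V$. We omit tensor signs, and odd scalars anticommute with $\xi$. An involution $\sigma$ reducing to $P$ is determined by its eigenspaces $W$ and $S$ for the eigenvalues $-1$ and $1$. They are the relations of a pair of quantum superplanes in the sense of Manin \cite{Man}. Being graphs over $\Lambda^2V$ and $S^2V$, they have unique bases of the form
\begin{equation}
\begin{array}{lll}
W:&\xi\xi-u\,xx-\gamma(\xi x+x\xi),&\xi x-x\xi-p(\xi x+x\xi)+2(\alpha-\gamma)xx,\\[1mm]
S:&xx+v\,\xi\xi+\delta(\xi x-x\xi),&\xi x+x\xi+p'(\xi x-x\xi)+2(\delta-\beta)\xi\xi,
\end{array}\label{planes}
\end{equation}
with $p,p',u,v\in\fm$ even and $\alpha,\beta,\gamma,\delta\in\fm$ odd.

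\begin{thm}\label{thmG11}
(i) Every deformation of $GL(1|1)$ is equivalent to $\cA_\sigma$ for an admissible $\sigma$, unique up to conjugation by an operator $g\ot g$.\\
(ii) The involution (\ref{planes}) is admissible if and only if
\begin{equation}
\begin{array}{l}
\alpha p=\alpha u=0,\qquad pu=\alpha\gamma,\\
\beta p'=\beta v=0,\qquad p'v=\beta\delta,\\
\alpha\beta=\alpha v=\beta u=0.
\end{array}\label{nine}
\end{equation}
\end{thm}
\prf
A $G$-module is the direct sum of the eigenspaces of $E$. Where $E=1$, the operators $B$ and $C$ generate a matrix algebra, and $N-BC$ commutes with them and is semisimple. This eigenspace is therefore a semisimple module, and $\Ext^i_G(V,V)=0$ for $i>0$. So the comodule $V$ lifts, uniquely up to conjugation. The last paragraph of the preceding proof then gives (i). Part (ii) is proved in the Appendix.
\fin

Over a commutative domain, (\ref{nine}) reduces to $pu=p'v=0$ and defines four planes. Computing the eigenvectors of the matrices of \cite{FHR} in braid form, one finds that the plane $(p,p')$ is $R_{2,2}$ and the plane $(u,p')$ is $R_{1,2}$. The plane $(p,v)$ is obtained from the latter by exchanging $x$ and $\xi$. The line $u=v$ of the plane $(u,v)$ is $R_{1,1}$, and the other points with $uv\ne0$ are brought to this line by rescaling $\xi$ over an extension field. The parameter $\gamma$ alone gives the superplane of \cite{DP}.

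\section{The case $gl(1|1)$}

We return to the superalgebra $\cG_t$ of (\ref{gt}), with $t\in\fm$ even. The general even element of $\fm\ot\Lambda^2\cG$ is
\begin{equation}
r=w\,N\wedge E+y\,B\wedge C+u\,B\ot B+v\,C\ot C+N\wedge(\alpha B+\beta C)+E\wedge(\delta C-\gamma B).\label{r}
\end{equation}
We put $\chi=y^2+uv+2twy-(1-3t)\alpha\delta-(1+3t)\beta\gamma$.

\begin{lem}\label{lemten}
The Schouten bracket $[r,r]$ is $\cG_t$-invariant if and only if
\begin{equation}
\begin{array}{ll}
\alpha u=0,&\beta v=0,\\
\lambda\beta u+2t\alpha y=0,&\mu\alpha v+2t\beta y=0,\\
\alpha(y-\mu w)+\beta u=0,&\beta(y-\lambda w)+\alpha v=0,\\
u(y+\lambda w)=(1+3t)\alpha\gamma,\qquad&v(y+\mu w)=(1-3t)\beta\delta,\\
\alpha\beta=0,&t\chi=0.
\end{array}\label{ten}
\end{equation}
\end{lem}
\prf
For $X,Y$ of the same parity one has $[X\wedge Y,r]=X\wedge(Y\cdot r)-(-1)^{|X|}Y\wedge(X\cdot r)$. Omitting the wedges, this gives
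\begin{align*}
\shalf[r,r]={}&2\alpha\beta\,NBC-(\alpha B+\beta C)(\lambda uB^2+2tyBC+\mu vC^2)-\chi\,EBC\\
&+\big(\alpha(y-\mu w)+\beta u\big)NEB+\big(\beta(y-\lambda w)+\alpha v\big)NEC\\
&-\big(u(y+\lambda w)-(1+3t)\alpha\gamma\big)EB^2-\big(v(y+\mu w)-(1-3t)\beta\delta\big)EC^2.
\end{align*}
The element $N$ multiplies each monomial other than $NBC$ and $EBC$ by a unit, so their coefficients must vanish. The action of $B$ then excludes $NBC$. Finally $EBC$ is killed by $B,C,E$ and multiplied by $4t$ by $N$.
\fin

For $t=0$, the substitution $p=y+w$, $p'=y-w$ turns (\ref{ten}) into (\ref{nine}).

On the formal supergroup of $\cG_t$ we use the coordinates $\exp(zE+bB+cC)\exp(sN)$, and we put $k=e^{\lambda s}$, $l=e^{\mu s}$. The left invariant fields of $N,E,B,C$ are
\[
\partial_s,\qquad kl\,\partial_z,\qquad k(\partial_b+\shalf c\partial_z),\qquad l(\partial_c+\shalf b\partial_z),
\]
and the right invariant ones are
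\[
\partial_s+\lambda b\partial_b+\mu c\partial_c+2tz\partial_z,\qquad\partial_z,\qquad\partial_b-\shalf c\partial_z,\qquad\partial_c-\shalf b\partial_z.
\]
When (\ref{ten}) holds, $r^L-r^R$ is a multiplicative Poisson bracket \cite{Dri,And}. We quantize it by replacing the brackets of the coordinates by supercommutators, as was done for the oscillator group in \cite{BH}. A homogeneity argument will show that symmetric ordering needs no correction. We denote by $\langle f\rangle$ the total graded symmetrization of a power series $f$ in $s,b,c,z$.

\begin{thm}\label{thmfam}
Assume (\ref{ten}). The relations
\begin{align*}
&[s,b]=\alpha(k-1),\qquad[s,c]=\beta(l-1),\\
&[s,z]=\big\langle w(kl-1)+\shalf\alpha(k+1)c+\shalf\beta(l+1)b\big\rangle,\\
&\{b,b\}=u(1-k^2)+2\lambda\alpha b,\qquad\{c,c\}=v(1-l^2)+2\mu\beta c,\\
&\{b,c\}=y(1-kl)+\mu\alpha c+\lambda\beta b,\\
&[z,b]=\big\langle\big(\lambda w+\shalf y(1+kl)\big)b+\shalf u(1+k^2)c+\gamma(1-k^2l)+\alpha(\shalf\lambda bc-2tz)\big\rangle,\\
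&[z,c]=\big\langle\big(\mu w+\shalf y(1+kl)\big)c+\shalf v(1+l^2)b-\delta(1-kl^2)+\beta(\shalf\mu cb-2tz)\big\rangle
\end{align*}
and the comultiplication
\begin{align*}
&\Delta s=s\ot1+1\ot s,\qquad\Delta b=b\ot1+k\ot b,\qquad\Delta c=c\ot1+l\ot c,\\
&\Delta z=z\ot1+kl\ot z-\shalf\langle lb\rangle\ot c-\shalf\langle kc\rangle\ot b
\end{align*}
define a Hopf superalgebra of formal series. The ordered monomials in $s,z,b,c$, of degree at most one in $b$ and in $c$, form a topological basis. Its continuous dual $\cU_{t,r}$ is a deformation of $gl(1|1)$.
\end{thm}
\prf
The right sides are the symmetrized Poisson brackets and the symmetrized group law. We work over the ring of formal series in the nine parameters modulo (\ref{ten}). Call \emph{order} the degree in the eight coefficients of $r$. Introduce also the \emph{degree}
\[
\deg(t,s)=0,\quad\deg(\alpha,\beta,b,c)=1,\quad\deg(w,y,u,v,z)=2,\quad\deg(\gamma,\delta)=3.
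\]
The equations (\ref{ten}), the relations and the coproduct are homogeneous for the degree. Since $\alpha^2=\beta^2=\alpha\beta=0$, a nonzero monomial contains at most one parameter of degree one. Therefore
\begin{equation}
\mbox{a nonzero term of order $j$ has degree at least $2j-1$.}\label{deg}
\end{equation}

We apply the diamond lemma \cite{Ber}. Reductions converge because each correction raises the order. The ambiguities are the Jacobi identities on three generators, among which $z$ occurs at most once, so they have degree at most four. Reduce such an expression to ordered form. It begins in order two, with the Jacobi expression of the Poisson bracket, which is zero. The higher orders vanish by (\ref{deg}). Hence the ordered monomials form a basis, and so do the symmetrized ones.

The relations are preserved by the anti-automorphism $\iota$ which fixes $t,s,b,c,z$ and changes the sign of $r$. It fixes the symmetrized monomials, and $\iota\ot\iota$ fixes the coproducts of the generators. Substitute these coproducts in one of the relations, and expand the difference of the two sides in symmetrized monomials. This difference changes sign under $\iota\ot\iota$, so it contains only odd orders. The term of order one vanishes because the Poisson bracket is multiplicative. The others vanish by (\ref{deg}), the degree being at most three. Thus $\Delta$ is an algebra homomorphism.

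In the same way, the defect of coassociativity on a generator contains only even orders. It vanishes in order zero and has degree at most two, so it is zero. The counit sends the generators to zero.
\fin

By construction, $\cU_{t,0}=U(\cG_t)$, and for lifts of the elements $X\in\cG_t$ one has
\begin{equation}
(\Delta-\Delta^{op})(X)=X\cdot r+\mbox{terms of order at least two}.\label{cob}
\end{equation}

\begin{thm}\label{thmall}
(i) Every deformation of $gl(1|1)$ is equivalent to $\cU_{t,r}$ for a solution of (\ref{ten}). The nine parameters are determined modulo $\fm^2$, so none can be dispensed with.\\
(ii) $\cU_{t,r}$ is equivalent to some $\cU_\sigma$, or equivalently the module $V$ deforms, if and only if $t=0$.
\end{thm}
\prf
(i) Consider first the first order deformations. On $\cG$, the map $\Delta-\Delta^{op}$ is a one-cocycle with values in $\Lambda^2\cG$ \cite{Dri}. By Lemma \ref{lemcoh}(i) it is $X\mapsto X\cdot r$ for a unique $r$. If $r=0$ the deformation is cocommutative. Its dual is then the function algebra of a formal supergroup, so it is the enveloping algebra of a deformation of the Lie bracket. By Lemma \ref{lemcoh}(iii) and (\ref{cob}), the first order deformations correspond bijectively to the pairs $(t,r)$.

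Let $\cR$ be the ring of formal series in the nine parameters, $\fn$ its maximal ideal, $\fr$ the ideal generated by the coefficients of $r$, and $\cJ$ the ideal of (\ref{ten}). Let $\cU$ be a deformation over $\KK$ which is identified modulo $J$ with some $\cU_{t,r}$. Lift the parameters arbitrarily. This gives a map $\varphi:\cR\to\KK$ with $\varphi(\cJ)\subset J$. We claim that $\varphi(\cJ)=0$.

Choose $\ell$ with $\fm^\ell=0$, and let $\KK'$ be the fibre product of $\KK$ and $\cR/(\cJ+\fn^\ell)$ over $\KK/J$. There is a natural map $\varphi':\cR\to\KK'$, and $\KK'=\varphi'(\cR)+J$. The deformation $\cU$ and the family of Theorem \ref{thmfam} glue to a deformation over $\KK'$. Put $\fj=\varphi'(\fr)+J$. The glued deformation is cocommutative modulo $\fj$, and by (\ref{cob}) it satisfies $(\Delta-\Delta^{op})(X)\equiv X\cdot r$ modulo $\fj^2+J$.

In any coassociative coalgebra, $\Delta-\Delta^{op}$ satisfies the co-Jacobi identity. Hence $X\mapsto X\cdot r$ satisfies it modulo $\fj(\fj^2+J)=\varphi'(\fr^3)$. This means that $[r,r]$ is invariant modulo that ideal. By Lemma \ref{lemten}, for each $e\in\cJ$ there is $f\in\fr^3$ with $\varphi'(e)=\varphi'(f)$. Projecting on the second factor gives $f\in\cJ+\fn^\ell$. The ideal $\cJ$ is generated by elements homogeneous of order two, so in fact $f\in\fr\cJ+\fn^\ell$. Therefore $\varphi(e)=\varphi(f)\in\fm J=0$, as claimed.

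Thus $\cU_{t,r}$ is defined over $\KK$. It differs from $\cU$ by a first order deformation with coefficients in $J$. We absorb the difference by changing $(t,r)$ by elements of $J$, which does not affect (\ref{ten}). This proves (i), and shows that parameters chosen over a quotient of $\KK$ can always be lifted.

(ii) Let $\cO$ be the ring of formal series in the eight parameters of (\ref{planes}) modulo (\ref{nine}). It is isomorphic to $\cR/(\cJ,t)$, and it carries the universal admissible involution. Write this involution as $(1+\varrho)P(1+\varrho)^{-1}$ with $\varrho P=-P\varrho$. The entries of $\varrho$ are linear coordinates on $\cO$, by (\ref{planes}).

By (i), the universal $\cU_\sigma$ is equivalent to some $\cU_{t',r'}$ over $\cO$. Since $\sigma$ commutes with the coproduct, $r'\equiv-2\varrho$ to first order. The linear part of $r'$ satisfies (\ref{ten}) with $t=0$, as one sees from the quadratic terms. It therefore defines a surjective, hence bijective, endomorphism of $\cO$. By Lemma \ref{lemO} of the Appendix, the leading form of $\chi(t',r')$ is not a zero divisor. The equation $t'\chi=0$ then forces $t'=0$. Now $r'$ defines a map $\cR/(\cJ,t)\to\cO$ which is surjective, hence bijective. So every $\cU_{0,r}$ is equivalent to some $\cU_\sigma$.

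Conversely, let $\cU_{t,r}\simeq\cU_\sigma$ over $\KK$. Extend the map $\cO\to\KK$ given by $\sigma$ to a surjection $\cO[[X]]\to\KK$, where $X$ is a set of even and odd variables. By the proof of (i), $(t,r)$ lifts to parameters $(t',r')$ for the universal $\cU_\sigma$ over $\cO[[X]]$. The same argument gives $t'=0$, and so $t=0$.
\fin

For even parameters, the new deformations can be written directly on the enveloping algebra, in the manner of \cite{FHR}. The first two coproducts below are of Jordanian and extended Jordanian type \cite{KLM,Tol}. We put $Q=(1-2twE)^{1/2t}$, which is a formal series in $t$ and $w$.

\begin{thm}\label{thmlist}
Let $\KK$ be a commutative domain, for instance $\CC[[h]]$. A deformation of $gl(1|1)$ is equivalent either to $\cU_\sigma$, with $\sigma$ in one of the four planes of Section 4, or to the algebra $U(\cG_t)$, $t\ne0$, with one of the following comultiplications:
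\begin{align*}
\mbox{(a)}\quad&\Delta E=E\ot Q^{2t}+1\ot E,\qquad\Delta N=N\ot Q^{-2t}+1\ot N,\\
&\Delta B=B\ot Q^\lambda+1\ot B,\qquad\Delta C=C\ot Q^\mu+1\ot C;\\[1mm]
\mbox{(b)}\quad&\Delta E=E\ot Q^{2t}+1\ot E,\\
&\Delta N=N\ot Q^{-2t}+1\ot N-4t^2w\,B\ot CQ^{-\mu-2t},\\
&\Delta B=B\ot Q^{-\mu}+1\ot B,\qquad\Delta C=C\ot Q^\mu+Q^{2t}\ot C;\\[1mm]
\mbox{(c)}\quad&\Delta E=E\ot1+1\ot E,\qquad\Delta N=N\ot1+1\ot N+\lambda u\,B\ot B,\\
&\Delta B=B\ot1+1\ot B,\qquad\Delta C=C\ot1+1\ot C+\shalf u(E\ot B-B\ot E);
\end{align*}
or the one obtained from (c) by exchanging $(B,\lambda)$ and $(C,\mu)$. Here $t,w,u\in\fm$.
\end{thm}
\prf
For $t\ne0$, the equations (\ref{ten}) reduce to
\[
u(y+\lambda w)=v(y+\mu w)=y(y+2tw)+uv=0.
\]
If $u\neq0$, then $y=-\lambda w$, $vw=0$ and $uv=\lambda\mu w^2$, whence $w=y=v=0$. The case $v\ne0$ is similar. The solutions are therefore
\begin{equation}
w\,N\wedge E,\qquad w(N\wedge E-2tB\wedge C),\qquad u\,B\ot B,\qquad v\,C\ot C.\label{four}
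\end{equation}

Next we check that the formulae define bialgebras. In (c), $\Delta$ is conjugate to the primitive coproduct by $1-\shalf uB\ot B$, and the added terms are tensors of primitive elements. In (a) and (b), $Q$ is group-like, commutes with $B,C,E$, and satisfies $[N,Q^\nu]=\nu Q^\nu(1-Q^{-2t})$. This settles (a).

In (b), the commutators of the first two terms of $\Delta N$ with $\Delta B$ and $\Delta C$ are
\[
\lambda\Delta B+4t^2w\,B\ot EQ^{-\mu-2t},\qquad\mu\Delta C-4t^2w\,E\ot CQ^{-2t},
\]
and the third term cancels the two extra summands. Coassociativity follows from $\Delta C'=C'\ot Q^{-2t}+Q^{-\mu}\ot C'$, where $C'=CQ^{-\mu-2t}$.

Apply Theorem \ref{thmall} to (a) or (b) over $\CC[[t,w]]$. We get $\cU_{t',r'}$, where to first order $r'$ is $wN\wedge E$ and $t'$ is $t$ plus a multiple of $w$. Thus $t'\neq0$, and $r'$ is one of the first two solutions (\ref{four}), with parameters $(t',w')$ which form a system of coordinates. So each of (a) and (b) is one of these two families, up to an invertible change of parameters. The square of the antipode sends $N$ to $N+2t(1-Q^{-2t})$ in (a), and is the identity in (b). Hence (a) and (b) give different families, and both are obtained. The same argument identifies (c) and its mirror image with the last two solutions.
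\fin

\section{Conclusion}

The $R$-matrix method gives all the deformations of the supergroup when $m=n=1$, and all those of the superalgebra when $mn\ge2$. In each of the two other cases it misses exactly one even parameter. In particular, the three matrices of \cite{FHR} account for the deformations of $GL(1|1)$ with ordinary even parameters. For $gl(1|1)$ one must add the three families of Theorem \ref{thmlist}. All these cases, and all those with odd or nilpotent parameters, are contained in the single Hopf superalgebra of Theorem \ref{thmfam}.

For $mn\ge2$, Theorems \ref{thmalg} and \ref{thmgrp} reduce the classification to the matrix equation (\ref{mybe}), and we do not list its solutions. Our results concern formal deformations, and we have not considered the unbraided framework.

\section*{Appendix: Proof of Theorem \ref{thmG11}(ii)}

Let $\cP$ be the ring of formal series in the eight parameters of (\ref{planes}), with maximal ideal $\fm$. Let $\cI$ be the ideal of (\ref{nine}), $\cI_0$ the ideal of its first two lines, and $\cO=\cP/\cI$. Changing the parity of $V$ exchanges $W$ with $S$ and $(p,u,\alpha,\gamma)$ with $(p',v,\beta,\delta)$, and preserves admissibility. We refer to this as the symmetry.

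\medskip

$\clubsuit$ We begin with the ring $\cO$. Call a monomial \emph{standard} if it is divisible by none of $\alpha p$, $\alpha u$, $pu$, $\beta p'$, $\beta v$, $p'v$, $\alpha\beta$, $\alpha v$, $\beta u$.

\begin{lem}\label{lemO}
The standard monomials form a topological basis of $\cO$. The element $\frac14(p+p')^2+uv-\alpha\delta-\beta\gamma$ is not a zero divisor.
\end{lem}
\prf
The standard monomials clearly span. The ring in $p,u,\alpha,\gamma$ defined by the first line of (\ref{nine}) has as a basis the elements $1,p^i,u^i,\alpha$ ($i\geq1$) and their products with $\gamma$. Consider the three quotients of $\cO$ given by
\[
v=\beta=0,\qquad u=\alpha=0,\qquad p=p'=\alpha=\beta=0.
\]
The first is the above ring with $p',\delta$ freely adjoined, the second is symmetric to it, and the third is free on $u,v,\gamma,\delta$. In each quotient the surviving standard monomials are independent, and each standard monomial survives in at least one. So they form a basis, and $\cO$ embeds in the product of the three quotients.

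In these quotients $(p+p')^2+4uv$ is respectively monic in $p'$, monic in $p$, and equal to $4uv$. It is therefore not a zero divisor, and adding an even nilpotent does not change this.
\fin

$\clubsuit$ We now treat the first condition of Lemma \ref{lemcrit}. The submodule $WV+VW$ contains $M$, since it does so modulo $\fm$. In $M'$, the summands $WV$ and $VW$ have the same reduction. They coincide there if and only if $V_\KK^{\ot3}/(WV+VW)$ is free. The same holds for $S$, and $\sigma_1=\sigma_2$ on $M'$ exactly when both quotients are free.

The relations $W$ can be written as $\xi x=q\,x\xi+\theta x^2$ and $\xi\xi=u'x^2+\eta\,x\xi$, where
\[
q=\frac{1+p}{1-p},\qquad\theta=\frac{2(\gamma-\alpha)}{1-p},\qquad\eta=\frac{2\gamma}{1-p},\qquad u'=u+\frac{2\alpha\gamma}{1-p}.
\]
The quotient is generated by $x^3$ and $x^2\xi$, with the two relations given by the ambiguities
\begin{align*}
\xi(\xi x)-(\xi\xi)x&=\big((q^2-1)u'-\eta\theta\big)x^3+q(q-1)(\eta-\theta)\,x^2\xi,\\
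\xi(\xi\xi)-(\xi\xi)\xi&=\big((q^2-1)u'-\eta\theta\big)x^2\xi-(1+q)u'(\eta-\theta)\,x^3.
\end{align*}
It is free if and only if these vanish, that is, $\alpha p=\alpha u=0$ and $pu=\alpha\gamma$. By the symmetry, the first condition of Lemma \ref{lemcrit} is the vanishing of $\cI_0$.

\medskip

$\clubsuit$ For the second condition we work over $\cP$. The reduction $L_0\subset V^{\ot3}$ of $L$ is a simple module of dimension $1|1$. The projector on $L$ along $M'$ and the $+1$ eigenspace of $\sigma_1$ identifies $\cP\ot L_0$ with $L$. Then $Z$ becomes a $2\times2$ supermatrix. Let $f_0$ be its supertrace and $f_\pm$ its off-diagonal entries. We must prove that
\begin{equation}
\cI_0+(f_0,f_+,f_-)=\cI.\label{goal}
\end{equation}

The construction is equivariant under $GL(1|1)$. The diagonal torus gives $u,\alpha,\gamma$ the weights $2,1,1$, gives $v,\beta,\delta$ the opposite weights, and fixes $p,p'$. The elements $f_0,f_\pm$ have weights $0,\pm1$. For odd $\eps$, the substitutions $x\mapsto x+\eps\xi$ and $\xi\mapsto\xi+\eps x$ in (\ref{planes}) change the parameters by $\eps\partial_+$ and $\eps\partial_-$, where the odd derivations $\partial_\pm$ are
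\[
\partial_+=2\alpha\partial_p+u\partial_\gamma+2\beta\partial_v-p'\partial_\delta,\qquad
\partial_-=-2\alpha\partial_u+p\partial_\gamma-2\beta\partial_{p'}-v\partial_\delta.
\]
They preserve $\fm$, $\cI_0$ and $\cI$. They act on the matrix $Z$ by commutators with nonzero multiples of the odd matrix units. Hence
\begin{equation}
\partial_\pm f_\pm=0,\qquad\partial_\mp f_\pm\mbox{ is a nonzero multiple of }f_0.\label{equiv}
\end{equation}

Let $D_1,D_2$ be the supertraces of $\sigma$ over the first and the second factor. Modulo $\cI_0$ one has $Z=2$ on $M'$, which has superdimension zero. Moreover $\str D_i=\str\sigma=0$ and $\str1=0$. So
\begin{equation}
f_0\equiv\str(\sigma_1\sigma_2)=\str(D_1D_2)=\str\big((D_1-1)(D_2-1)\big)\pmod{\cI_0}.\label{fzero}
\end{equation}
If the odd parameters are zero, each $D_i$ is diagonal with zero supertrace, hence scalar. The right side of (\ref{fzero}) then vanishes.

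\medskip

$\clubsuit$ One case has to be computed directly, the one in which only $\alpha$ and $p'$ are nonzero. Put $\psi=\xi x-x\xi+2\alpha xx$, $a=\shalf(1-p')$ and $b=1-a$. The projector $\pi=\shalf(1-\sigma)$ sends $xx,\xi\xi,\xi x,x\xi$ to $0,\xi\xi,a\psi,-b\psi$. On $WV$ one has $\pi_1\pi_2=\frac14(2+Z)$, and
\begin{align*}
\pi_1\pi_2(\psi x)&=ab\,\psi x,\\
\pi_1\pi_2(\xi\xi x)&=a\,\xi\xi x-a^2\psi\xi-2a^2\alpha\,\psi x,\\
\pi_1\pi_2(\psi\xi)&=-b\,\xi\xi x+b(1+a)\psi\xi+2b\alpha\,\psi x.
\end{align*}
Thus $\psi x$ and $b\,\xi\xi x+a^2\psi\xi$ are eigenvectors with the same eigenvalue $ab\equiv\frac14$. They form a basis of $L$, so $Z$ is scalar on $L$ in this case.

\medskip

$\clubsuit$ We can now show that $f_0,f_\pm$ vanish in $\cO$. Listing the standard monomials of weight one, we write in $\cO$
\[
f_+=\gamma F_1(p,p')+\gamma F_2(uv)+\delta uF_3(uv)+\delta uF_4(p')+\alpha\gamma\delta F_5(p')+\alpha F_6(p'),
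\]
with $F_2(0)=F_4(0)=0$. When the odd parameters are set to zero, $\partial_-f_+$ becomes $pF_1-uvF_3$. This vanishes by (\ref{equiv}) and (\ref{fzero}), so $F_1=F_3=0$. Then
\[
0=\partial_+f_+=uF_2(uv)-up'F_4(p')-\alpha\gamma p'F_5(p'),
\]
and Lemma \ref{lemO} gives $F_2=F_4=F_5=0$. The case computed above gives $F_6=0$. Hence $f_+=0$ in $\cO$. The symmetric argument gives $f_-=0$, and (\ref{equiv}) gives $f_0=0$.

\medskip

$\clubsuit$ It remains to prove the opposite inclusion in (\ref{goal}). The space $\cI/(\cI_0+\fm\cI)$ has the basis $\alpha\beta,\beta u,\alpha v$, of weights $0,1,-1$. By Nakayama's lemma and (\ref{equiv}), it suffices to show that $f_0$ is nonzero in it.

Set to zero all the parameters except $\alpha$ and $\beta$, which kills $\cI_0+\fm\cI$. To first order, $\sigma-P$ anticommutes with $P$. So $D_2=1+Y$ and $D_1=1-Y$ to first order, with $Y$ off-diagonal. The formulae for $\pi$ give $Y\xi=-2\alpha x$. By the symmetry, $Yx$ is a nonzero multiple of $\beta\xi$. By (\ref{fzero}), $f_0=-\str Y^2$ is a nonzero multiple of $\alpha\beta$. This proves (\ref{goal}) and the theorem.
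\fin

\end{document}
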